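\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bded}{{\mathfrak{BA}}}
\newcommand{\full}{{\mathfrak W}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}

\begin{document}

\title[Amenability of bounded automata groups]{On amenability of bounded automata groups: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bartholdi, Kaimanovich
and Nekrashevych that the bounded automatic automorphisms of a rooted tree form
an amenable group. F\o lner sets are constructed directly in this group, by a
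two-level variant of a recursion due to Brieussel. The proof uses neither
random walks nor a reduction to Mother groups.
\end{abstract}


\maketitle

\section*{Introduction}

By F\o lner's criterion \cite{Fol55}, a group is amenable when it has finite
subsets which are almost invariant under translations. Such subsets are often
hard to exhibit, and for several of the most interesting examples amenability
was first established indirectly. For the Grigorchuk group it follows from
subexponential growth \cite{Gri84}. For the Basilica group of Grigorchuk and
\.Zuk \cite{GZ02}, which grows exponentially, it was proved by Bartholdi and
Vir\'ag \cite{BV05} with a self-similar random walk, a method that Kaimanovich
\cite{Kai05} then recast in terms of entropy.

Both groups are generated by bounded automata, in the sense of Sidki
\cite{Sid00}. So are the Gupta--Sidki group and the iterated monodromy groups
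of postcritically finite polynomials \cite{Nek05}. The purpose of this paper is
to give an elementary proof of the following theorem of Bartholdi, Kaimanovich
and Nekrashevych \cite{BKN10}, which covers all these examples.

\medskip

\textbf{Main Result.} \emph{The group $\bded$ of all bounded automatic
automorphisms of a homogeneous rooted tree is amenable. Hence so is every group
generated by a finite bounded automaton.}

\medskip

The earlier proofs known to us follow three routes. The original one
\cite{BKN10} embeds each finitely generated subgroup of $\bded$ in a wreath
product over a \emph{Mother group}, and shows that a random walk on the Mother
group has zero asymptotic entropy; see \cite{Bri09,AAV13,AAMV16} for related
random walk arguments. Juschenko, Nekrashevych and de la Salle \cite{JNS16}
deduce the theorem from a general criterion, whose proof passes from recurrence
of Schreier graphs to an invariant mean on a space of configurations of germs,
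and then to amenability of the stabilizers. That criterion reaches further than
our method does, for instance to automata of quadratic activity \cite{AAV25}.

The third route, due to Brieussel \cite{Bri14}, is the closest to ours. He
shows by commutator calculations that the alternating Mother group $G_d$,
$d\ge5$, is isomorphic to its wreath product with the alternating group of
degree $d$. He then builds F\o lner sets in $G_d$ recursively: an element lies
in the next set if all its first level states lie in the current set and
\emph{at least one} of them is an interior point. To reach $\bded$ one must add
the embedding theorem of \cite{BKN10} and a passage from symmetric to
alternating Mother groups.

\medskip

We borrow from Brieussel the ``at least one'' rule, and with it the form of the
recurrence \eqref{eq:density}; see \cite[Theorem~3.3 and Lemma~3.7]{Bri14}. Two
changes make the remaining steps of that route unnecessary. First, we build the
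sets in $\bded$ itself. There the states of an element can be prescribed
freely, so that no wreath product isomorphism has to be proved. Second, we
replace the interior by a family of subsets, one for each periodic direction in
the tree, and descend two steps at a time. The recursion then applies to all
directed automorphisms of a given period at once, whether or not they fix their
direction, so that no embedding theorem is needed. What is left is a pigeonhole
argument (Lemma~\ref{lem:states}) and one count (Proposition~\ref{pr:systems}).
The only result quoted in the proof of amenability of $\bded$ is the easy
direction of F\o lner's criterion. The proof produces explicit F\o lner sets in
$\bded$, which the argument of \cite{BKN10} does not.

\medskip

Section~\ref{sec:main} fixes the notation and states the theorem.
Section~\ref{sec:bounded} describes the states of bounded automata, and
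Section~\ref{sec:amen} constructs the F\o lner sets and completes the proof.
Section~\ref{sec:estimates} is a complement, not needed for the theorem: a
weighted form of the construction gives return and isoperimetric estimates of
the kind found in \cite{BKN10}.

\section{Statement of the main result}\label{sec:main}

\subsection{Decomposition of tree automorphisms}

Fix a finite alphabet $X$. We assume $|X|\ge2$, since otherwise all the groups
below are trivial. The words over $X$ are the vertices of a rooted tree $X^*$
whose $n$-th level is $X^n$. Let $\full$ be the automorphism group of this
tree, with identity $e$, acting on the right: $v\mapsto v^g$. The \emph{state}
of $g\in\full$ at a vertex $v$ is the automorphism $g_v\in\full$ defined by
$(vw)^g=v^g\,w^{g_v}$ for all $w\in X^*$. Thus
\begin{equation}\label{eq:product}
g_{vw}=(g_v)_w\;,\qquad (gh)_v=g_v\,h_{v^g}\;.
\end{equation}
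Let $A_n$ be the finite group of automorphisms of the tree truncated at level
$n$. An element of $\full$ is determined by its image in $A_n$ and its states
on level $n$, and these data can be chosen arbitrarily. So we have a bijection
\begin{equation}\label{eq:dec}
\full\longleftrightarrow A_n\times\full^{X^n}\;.
\end{equation}

\subsection{Automatic and bounded automorphisms}

An automorphism $g$ is \emph{automatic} if the set $\{g_v: v\in X^*\}$ is
finite, and \emph{bounded} if the number of $v\in X^n$ with $g_v\ne e$ is
bounded independently of $n$. The automorphisms with both properties form a
group $\bded=\bded(X)$. The groups generated by finite bounded automata over
$X$ are subgroups of it.

\begin{theorem}[\cite{BKN10}]\label{thm:main}
For every finite alphabet $X$ the group $\bded(X)$ is amenable.
\end{theorem}

We shall use F\o lner's criterion \cite{Fol55} in the following form: a group
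is amenable if for every finite subset $S$ and every $\varepsilon>0$ it has a
non-empty finite subset $\Phi$ with
$|s\Phi\setminus\Phi|\le\varepsilon|\Phi|$ for all $s\in S$.

For a non-empty finite set $F\subset\bded$ put
\[
\Omega_n(F)=\{g\in\full: g_v\in F\text{ for all }v\in X^n\}\;.
\]
An automorphism whose states on one level are all bounded and automatic is
itself bounded and automatic, so $\Omega_n(F)\subset\bded$. By \eqref{eq:dec}
this set is a copy of $A_n\times F^{X^n}$. In particular, \emph{the level $n$
states of a uniformly chosen element of $\Omega_n(F)$ are independent and
uniformly distributed in $F$.}

\section{Bounded automata}\label{sec:bounded}

\subsection{Finitary and directed automorphisms}\label{sec:directed}

An automorphism is \emph{finitary} if all its states on some level are trivial.
Given an integer $\ell\ge1$, put $Y=X^\ell$ and
\begin{align*}
K&=\{k\in\full: k_y=e\text{ for all }y\in Y\}\;,\\
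D_p&=\{t\in\full: t_p=t,\text{ and }t_y\in K\text{ for all }y\in
Y\setminus\{p\}\}\qquad(p\in Y)\;.
\end{align*}
Then $K\cong A_\ell$ is a finite subgroup of $\bded$. The elements of $D_p$ are
said to be \emph{directed} along $p$; they need not fix $p$. We write
$D=\bigcup_{p\in Y}D_p$.

To specify $t\in D_p$ one chooses freely its image in $A_\ell$ and the states
$t_y\in K$ for $y\neq p$. The relation $t_p=t$ then defines $t$ level by level.
Hence all the sets $D_p$ have the same cardinality $|K|^{|Y|}$. They lie in
$\bded$: on a level which is a positive multiple of $\ell$, the non-trivial
states of $t\in D_p$ belong to $\{t\}\cup K$ and occur only at the $|Y|$
vertices of the form $p\cdots p\,y$ with $y\in Y$.

\begin{example}
The Basilica group acts on $\{0,1\}^*$. It is generated by $a$, which fixes the
first level, and $b$, which does not, where $a_0=b$, $b_0=a$ and $a_1=b_1=e$.
For $\ell=2$ both generators belong to $D_{00}$, and they send $00$ to $01$ and
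to $10$, respectively.
\end{example}

\subsection{States of bounded automata}

The next lemma is a form of Sidki's description of bounded automata
\cite{Sid00}. We include a proof.

\begin{lem}\label{lem:states}
For every finite set $S\subset\bded$ there is an $\ell\ge1$ such that
$s_y\in K\cup D$ for all $s\in S$ and $y\in Y$.
\end{lem}

\begin{proof}
An automorphism is finitary if and only if all its first level states are. So
for $s\in S$ the number of $v\in X^n$ with $s_v$ non-finitary is non-decreasing
in $n$. It is also bounded, hence constant for $n\ge n_0$, where $n_0$ can be
taken the same for all $s\in S$. Let $Q$ be the finite set of non-finitary
states $s_v$ with $s\in S$ and $|v|\ge n_0$. For each $t\in Q$ there is exactly
one letter $x$ such that $t_x$ is non-finitary; put $\varphi(t)=t_x\in Q$. By
induction, $t$ has a non-finitary state at exactly one vertex of level $n$, and
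that state is $\varphi^n(t)$.

As $Q$ is finite, $\varphi^{2j}=\varphi^j$ for some $j\ge1$. Take for $\ell$ a
multiple of $j$ which is at least $n_0+j$, and so large that $K$ contains all
of the finitely many finitary states of elements of $S$. Let $t=s_y$ with
$s\in S$, $y\in Y$. If $t$ is finitary, then $t\in K$. Otherwise
$t=\varphi^j(s_v)$, where $v$ is the prefix of $y$ of length $\ell-j$, whence
$\varphi^\ell(t)=t$. Thus $t_p=t$ for some $p\in Y$. The states of $t$ at the
other vertices of $Y$ are finitary states of $s$, so they belong to $K$.
Therefore $t\in D_p$.
\end{proof}

\section{Amenability of the group $\bded$}\label{sec:amen}

\subsection{Almost invariant sets for $K\cup D$}

Fix $\ell\ge1$, and let $Y$, $K$, $D_p$ be as in Section~\ref{sec:directed}. We
write the vertices of level $2\ell$ as $xy$ with $x,y\in Y$, and denote their
number by $m=|Y|^2$.

\begin{defn}\label{def:system}
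A \emph{system of density} $r>0$ is a non-empty finite set $F\subset\bded$
together with subsets $F_p\subset F$, $p\in Y$, each of cardinality $r|F|$,
such that
\begin{enumerate}
\item[(i)] $KF=F$;
\item[(ii)] $tF_q\subset F_p$ whenever $t\in D_p$ and $q=p^t$.
\end{enumerate}
\end{defn}

\begin{proposition}\label{pr:systems}
There are systems of density arbitrarily close to $1$.
\end{proposition}

\begin{proof}
We start with the system $F=KD$, $F_p=D_p$. Only (ii) needs checking. If
$t\in D_p$, $q=p^t$ and $u\in D_q$, then by \eqref{eq:product} we have
$(tu)_p=t_pu_q=tu$, and $(tu)_y=t_yu_{y^t}\in K$ for $y\ne p$, since
$y^t\neq q$. So $tu\in D_p$.

Now, given any system of density $r$, put $\Omega=\Omega_{2\ell}(F)$ and
\begin{equation}\label{eq:step}
\begin{aligned}
F'&=\{g\in\Omega: g_{xy}\in F_y\text{ for at least one pair }x,y\in Y\}\;,\\
F'_p&=\{g\in\Omega: g_{pp}\in F_p\}\subset F'\;.
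\end{aligned}
\end{equation}
We claim that this is again a system.

(i) If $k\in K$, then $(kg)_{xy}=g_{x^ky}$. So left multiplication by $k$
permutes the level $2\ell$ states of $g$ without changing the index $y$, and
therefore preserves $F'$.

(ii) Let $t\in D_p$, $q=p^t$ and $g\in F'_q$. Since $t_p=t$, we have $t_{pp}=t$
and $(pp)^t=qq$. Hence $(tg)_{pp}=t\,g_{qq}\in tF_q\subset F_p$. At any other
vertex $v$ of level $2\ell$ we have $t_v\in K$, so that
$(tg)_v=t_v\,g_{v^t}\in KF=F$. Thus $tg\in F'_p$.

For a uniformly chosen $g\in\Omega$ the $m$ events $g_{xy}\in F_y$ are
independent, and each has probability $r$. So $|F'_p|=r|\Omega|$ and
$|F'|=(1-(1-r)^m)|\Omega|$. This proves the claim, and shows that the new
density is
\begin{equation}\label{eq:density}
r'=\frac{r}{1-(1-r)^m}\ge r\;.
\end{equation}
Iterating, we obtain a non-decreasing sequence of densities. Its limit
$r_*\in(0,1]$ is a fixed point of \eqref{eq:density}, so $(1-r_*)^m=0$ and
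$r_*=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $S\subset\bded$ be finite, and choose $\ell$ by Lemma~\ref{lem:states}.
Take a system of density $r$. For each $t\in K\cup D$, conditions (i) and (ii)
show that $tf\in F$ for a proportion at least $r$ of the elements $f\in F$.

Put $\Phi=\Omega_\ell(F)\subset\bded$. Let $s\in S$, and choose $g\in\Phi$
uniformly. We have $sg\in\Phi$ if and only if $s_y\,g_{y^s}\in F$ for all
$y\in Y$. These $|Y|$ events are independent, and each has probability at least
$r$ because $s_y\in K\cup D$. Hence
\[
|s\Phi\setminus\Phi|\le\bigl(1-r^{|Y|}\bigr)\,|\Phi|
\qquad\text{for all }s\in S\;.
\]
By Proposition~\ref{pr:systems} we may take $r$ as close to $1$ as we wish, so
$\bded$ satisfies F\o lner's criterion. \qed

\begin{rem}
Here is the reason for using level $2\ell$ in \eqref{eq:step}. On level $\ell$
the group $K$ is transitive, so a $K$-invariant rule would have to accept an
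element of any of the sets $F_p$ at any vertex. If these sets happened to cover
$F$, the density would not increase. On level $2\ell$ the second half $y$ of a
vertex is untouched by $K$, and it selects a single set $F_y$. This device
takes the place of the conjugation by which \cite{BKN10} moves all directions
to a single fixed ray.
\end{rem}

\section{Explicit estimates}\label{sec:estimates}

The sets \eqref{eq:step} are far from optimal in size, as are those of
\cite{Bri14}. We now replace them with functions, and the union defining $F'$
with a sum. This makes the recurrence linear, and yields bounds of the same
shape as those of \cite{BKN10}, with $m$ in the role of the size of the
alphabet of the Mother group. For sharp exponents of this form on the
alternating Mother groups, see \cite[Remark~3.4]{Bri14} and the references
there. Product vectors in $\ell^2$ were used to prove amenability in
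\cite{JM13,JNS16}.

\begin{theorem}\label{thm:profile}
Let $G<\bded$ be generated by a non-empty finite symmetric set $S$, and let
$\mu$ be the uniform measure on $S$. Choose $\ell$ by Lemma~\ref{lem:states},
and put
\[
m=|X|^{2\ell}\;,\qquad \alpha=\frac{\log m}{\log\frac{m^2}{m-1}}<1\;.
\]
There is a constant $C$ such that, for every $j\ge1$, the convolution powers of
$\mu$ satisfy $\mu^{2j}(e)\ge\exp(-Cj^\alpha)$, and $G$ has a non-empty subset
$\Phi$ with $|\Phi|\le\exp\bigl(Cj^{2\alpha/(1-\alpha)}\bigr)$ and
$|s\Phi\setminus\Phi|\le|\Phi|/j$ for all $s\in S$.
\end{theorem}

\begin{proof}
All vectors below are non-negative, finitely supported elements of
$\ell^2(\bded)$, on which $\bded$ acts by left translations. The letter $C$
denotes constants independent of $n$ and $j$. For a family of vectors $f_v$
indexed by a level $X^i$, let $[f_v]$ be the vector
$g\mapsto|A_i|^{-1/2}\prod_vf_v(g_v)$. By \eqref{eq:dec} and
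\eqref{eq:product},
\[
\bigl\langle[f_v],[f'_v]\bigr\rangle=\prod_v\langle f_v,f'_v\rangle\;,\qquad
h\,[f_v]=[h_v\,f_{v^h}]\quad(h\in\bded)\;.
\]

Consider unit vectors $\xi$ and $\eta_p$, $p\in Y$, such that $\xi$ is
$K$-invariant, $t\eta_{p^t}=\eta_p$ for $t\in D_p$,
$\supp\eta_p\subset\supp\xi$, and $c=\langle\xi,\eta_p\rangle$ does not depend
on $p$. The normalized indicator functions of the sets of a system have these
properties. Let $\zeta_{xy}$ be the product vector on level $2\ell$ with factor
$\eta_y$ at $xy$ and factor $\xi$ elsewhere. Put $\eta'_p=\zeta_{pp}$, and let
$\xi'$ be the normalization of $\sum_{x,y}\zeta_{xy}$. As in
Proposition~\ref{pr:systems}, the group $K$ permutes the vectors $\zeta_{xy}$,
and $t\zeta_{qq}=\zeta_{pp}$ for $t\in D_p$, $q=p^t$. Since
$\langle\zeta_v,\zeta_w\rangle=c^2$ for $v\ne w$, the new vectors have the same
properties as the old ones, with $c'^2=(1+(m-1)c^2)/m$. Thus
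\[
1-c'^2=\Bigl(1-\frac1m\Bigr)(1-c^2)\;,\qquad
|\supp\xi'|\le|A_{2\ell}|\,|\supp\xi|^m\;.
\]
After $n$ steps, $1-c\le\lambda^n$ with $\lambda=1-1/m$, and
$|\supp\xi|\le\exp(Cm^n)$.

For $t\in D_p$ we have
$\|t\xi-\xi\|\le\|\xi-\eta_{p^t}\|+\|\eta_p-\xi\|=2\sqrt{2-2c}$. So
$\langle t\xi,\xi\rangle\ge1-4\lambda^n$ for all $t\in K\cup D$, and the
product $f$ of copies of $\xi$ over level $\ell$ satisfies
$\langle sf,f\rangle=\prod_y\langle s_y\xi,\xi\rangle\ge1-4|Y|\lambda^n$ for
$s\in S$. Both $\|f\|^2$ and $\sum_s\|sf-f\|^2$ split as sums over the cosets
$Gh$. Restricting $f$ to a suitable coset, translating and normalizing, we get
a unit vector $f\in\ell^2(G)$ with
\[
\sum_{s\in S}\|sf-f\|^2\le C\lambda^n\;,\qquad|\supp f|\le\exp(Cm^n)\;.
\]

The Cauchy--Schwarz inequality gives $\mu^{2j}(g)\le\mu^{2j}(e)$ for all $g$,
and $\|f\|_1^2\le|\supp f|$. Together with Jensen's inequality for the spectral
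measure of $f$, this yields, for large $n$,
\[
\mu^{2j}(e)\,|\supp f|\ge\langle\mu^{2j}f,f\rangle\ge
\langle\mu f,f\rangle^{2j}\ge\exp(-Cj\lambda^n)\;.
\]
Taking the least $n$ with $(m/\lambda)^n\ge j$ proves the first estimate for
large $j$, and hence for all $j$ after increasing $C$.

Finally, $\sum_s\|s(f^2)-f^2\|_1\le2\sum_s\|sf-f\|\le C\lambda^{n/2}$ and
$\|f^2\|_1=1$. By the co-area formula some non-empty set $\Phi=\{f^2>\tau\}$,
$\tau>0$, satisfies $\sum_s|s\Phi\setminus\Phi|\le C\lambda^{n/2}|\Phi|$.
Taking the least $n\geq 0$ with $C\lambda^{n/2}\le1/j$ proves the second
estimate, because $2\log m/\log(1/\lambda)=2\alpha/(1-\alpha)$.
\end{proof}

\end{document}
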